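\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\s{\subseteq}
\def\bks{\setminus}
\def\PP{\mathbb P}
\def\BB{\mathbb B}
\def\LL{\mathbb L}
\def\KK{\mathbb K}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\title[Antichains and collapses at singular cardinals]{Antichains and collapses in the power set of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah conjectured in 2007 that for a cardinal $\lambda$ of uncountable cofinality,
forcing with $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ makes countable every cardinal which is the size of one of its antichains.
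He proved this except when $\cf(\lambda)<\lambda<2^{\cf(\lambda)}$.

We prove the conjecture in ZFC. Thus, the cardinals collapsed by this algebra are determined by its chain condition.

The hypothesis $2^{\cf(\lambda)}<\lambda$ is replaced by an equality between covering numbers of a generic ultrapower,
and we show that this equality can always be arranged.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
For an infinite cardinal $\lambda$, let $\PP_\lambda:=\langle[\lambda]^\lambda,\s\rangle$.
Its Boolean completion, $\BB_\lambda$, is also the completion of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$.
An \emph{antichain} in $\PP_\lambda$ is an almost disjoint family, that is,
a family of sets of size $\lambda$ whose pairwise intersections have size $<\lambda$.
We say that $\PP_\lambda$ \emph{collapses $\chi$ to $\mu$} iff it forces that $|\chi|\le\mu$.

The study of $\PP_\lambda$ for uncountable $\lambda$ goes back to Balcar and Vop\v{e}nka \cite{BV}.
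Balcar and Fran\v{e}k \cite{BF} identified $\BB_\lambda$ with a collapse algebra under assumptions on cardinal arithmetic.
For regular cardinals, the following holds without such assumptions.

\begin{theorem}[Balcar-Simon \cite{BS88,BS95}]\label{BS} Assume $\kappa$ is a regular uncountable cardinal.

Then $\PP_\kappa$ collapses the bounding number $\mathfrak b_\kappa$ to $\aleph_0$.%
\footnote{This is also a case of Theorem \ref{Sh} below, since the graphs of an eventually increasing $\mathfrak b_\kappa$-sequence of functions are almost disjoint.}
\end{theorem}

For singular $\lambda$, Balcar and Simon \cite{BS95} conjectured that $\lambda^{\aleph_0}$ is collapsed to $\aleph_1$ if $\cf(\lambda)=\aleph_0$,
and that $\lambda^+$ is collapsed to $\aleph_0$ otherwise.
The first half was confirmed by Kojman and Shelah \cite{KS}.

Antichains of $\PP_\lambda$ may be much larger than $\lambda^+$, and their possible sizes are sensitive to forcing (see \cite{Baum}).
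A poset cannot collapse a cardinal $\chi$ unless it has an antichain of size $\chi$.
Shelah proposed that for $\PP_\lambda$ there is no other obstruction:

\begin{conj}[Shelah {\cite[\S0]{Sh861}}] Assume $\lambda$ is uncountable, and $\PP_\lambda$ has an antichain of size $\chi$.

Then $\PP_\lambda$ collapses $\chi$ to $\aleph_0$ if $\cf(\lambda)>\aleph_0$, and to $\aleph_1$ if $\cf(\lambda)=\aleph_0$.
\end{conj}

The best published result is in the same paper:

\begin{theorem}[Shelah \cite{Sh861}]\label{Sh}
The conjecture holds if $\lambda$ is regular, if $\cf(\lambda)=\aleph_0$, or if $2^{\cf(\lambda)}<\lambda$.
\end{theorem}

We settle the case that was left open, by an argument that makes no reference to the value of $2^{\cf(\lambda)}$:

\begin{theorem}\label{main} Assume cardinals $\lambda>\cf(\lambda)>\aleph_0$.

If $\PP_\lambda$ has an antichain of size $\chi$, then $\PP_\lambda$ collapses $\chi$ to $\aleph_0$.
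\end{theorem}

So Shelah's conjecture is a theorem of ZFC.%
\footnote{The case $\chi=\lambda^+$ is the second half of the Balcar-Simon conjecture.
In \cite{Sh861}, a proof of that case was promised for a later paper, which, to our knowledge, has not appeared.}

Under $2^{\cf(\lambda)}<\lambda$, Shelah also found complete copies of collapse algebras inside $\BB_\lambda$.
Here too, the assumption can be dropped:

\begin{theorem}\label{embed} Assume cardinals $\lambda>\cf(\lambda)=\kappa>\aleph_0$ and $\chi\ge\aleph_0$.

If there are $\chi$ many eventually different functions from $\kappa$ to $\lambda$,
then the completion of $\Col(\omega,\chi)$ is isomorphic to a complete subalgebra of $\BB_\lambda$.%
\footnote{We do not know whether such a subalgebra exists for every $\chi$ as in Theorem \ref{main}.}
\end{theorem}

Our strategy is taken from Rinot's work \cite{Rinot} on the Milner-Sauer conjecture.
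To avoid an assumption on cardinal exponentiation, he covers the objects to be handled by sets of an intermediate size,
and handles each covering set as a whole.
This is done while passing to a \emph{stable} subset, which cannot be exhausted by the obstacles met in a short recursion.

In \cite{Rinot}, the required bound on the number of covering sets is a hypothesis.
We compute covering numbers in a generic ultrapower instead.
There, the relevant cardinals have a coinitial $\omega$-sequence,
and the bound follows because a non-increasing sequence of ordinals is eventually constant.

\subsection{Notation}
For a set of ordinals $a$, put $\acc(a):=\{\beta<\sup(a)\mid \sup(a\cap\beta)=\beta>0\}$.
We call $a$ \emph{closed} iff $\acc(a)\s a$.
The $\xi$-th element of $a$ is $a(\xi)$, and $a[I]:=\{a(\xi)\mid\xi\in I\}$.
Two functions on a regular cardinal $\kappa$ are \emph{eventually different} iff they agree only on a bounded set.
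$\mathfrak b_\kappa$ is the least size of a subfamily of ${}^\kappa\kappa$ which is unbounded under eventual domination.
$\Col(\omega,\chi)$ is the poset of finite sequences of elements of $\chi$.

From now on, fix cardinals $\lambda>\cf(\lambda)=\kappa>\aleph_0$,
and a strictly increasing sequence of infinite regular cardinals $\vec\lambda=\langle\lambda_i\mid i<\kappa\rangle$ with supremum $\lambda$.

\subsection{Organization of this paper}
In section 2, we factor $\PP_\lambda$ through $\PP_\kappa$, define the \emph{stable} cardinals of the resulting ultrapower,
and prove that they exist.

In section 3, we show that a stable cardinal carries a \emph{refining sequence},
and that such a sequence turns any antichain into a collapsing function. This yields Theorem \ref{main}.

In section 4, the same sequence is used to prove Theorem \ref{embed}.

\section{Existence of a stable cardinal}
Suppose $U$ is $V$-generic for $\PP_\kappa$.
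Then $U$ is an ultrafilter on $\mathcal P(\kappa)^V$ that contains every cobounded set.
Fix a regular $\Omega>2^{2^\lambda}$.
In $V[U]$, let $N$ be the ultrapower of $H(\Omega)^V$ by $U$, formed from the functions that lie in $V$.
Write $[f]$ for the class of $f$, and $j:H(\Omega)^V\rightarrow N$ for the canonical elementary embedding.
We do not need $N$ to be well-founded.

Elements of $N$ are called \emph{internal}, and each is identified with the set of its members in the sense of $N$.
For an internal $a$, let $\|a\|$ be its cardinality in the sense of $N$, and $|a|$ its cardinality in $V[U]$.
The letters $\Theta,\theta,\sigma,\tau$ are used for cardinals of $N$.
Successors, order types, ordinal arithmetic and $\acc$, when applied to internal objects, are computed in $N$.
Unless stated otherwise, we work in $V[U]$.

\begin{defn} An internal set $a$ is \emph{big} iff $j(\nu)<\|a\|<j(\lambda)$ for all $\nu<\lambda$.

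For a big set $a$, let $\LL(a)$ be the poset of its big internal subsets, ordered by inclusion.
\end{defn}

For instance, $\Lambda:=[\vec\lambda]$ is a big cardinal of $N$.

\begin{lemma}\label{factor} Assume $G$ is $V$-generic for $\PP_\lambda$.

Then $V[G]$ contains a filter $U$ which is $V$-generic for $\PP_\kappa$,
and a filter which is $V[U]$-generic for $\LL(\Lambda)$.
\end{lemma}
\begin{proof}
We may replace $\PP_\lambda$ by $\PP:=\langle[X]^\lambda,\s\rangle$, where $X:=\{(i,\alpha)\mid i<\kappa,\alpha<\lambda_i\}$.
For $A\s X$, put $A_i:=\{\alpha\mid (i,\alpha)\in A\}$.
Notice that $|A|=\lambda$ iff $\sup_{i<\kappa}|A_i|=\lambda$.

For $S\in\PP_\kappa$, let $e(S):=\{(i,\alpha)\in X\mid i\in S\}$.
The map $e$ preserves order and incompatibility.
Given $A\in\PP$, choose $S\in\PP_\kappa$ such that $\langle|A_i|\mid i\in S\rangle$ increases to $\lambda$.
Then $e(T)$ is compatible with $A$ for every $T\in[S]^\kappa$.
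So $e$ is a complete embedding.
By the standard factorization (see \cite[Ch.~VII]{Kunen}), $U:=e^{-1}[G]$ is $V$-generic for $\PP_\kappa$, and $G$ is $V[U]$-generic for
$$\PP/U:=\{A\in\PP\mid A\cap e(S)\in\PP\text{ for all }S\in U\}.$$

For $A\s X$ in $V$, write $[A]:=[\langle A_i\mid i<\kappa\rangle]$.
If $[A]$ is big, then $\sup_{i\in S}|A_i|=\lambda$ for all $S\in U$, so $A\in\PP/U$.
If it is not, then for some $\nu<\lambda$ the set $S:=\{i\mid |A_i|\le\nu\}$ is in $U$, so $A\notin\PP/U$.

Thus $A\mapsto[A]$ is an order-preserving map from $\PP/U$ to $\LL(\Lambda)$.
Moreover, every big subset of $[A]$ is of the form $[B]$ for some $B\s A$.
Hence the preimage of a dense set is dense, and $\{[A]\mid A\in G\}$ generates a $V[U]$-generic filter on $\LL(\Lambda)$.
\end{proof}

Call an ordinal of $N$ \emph{nonstandard} iff it lies below $j(\kappa)$ and above $j(k)$ for all $k<\kappa$.

\begin{lemma}\label{coinitial} There is a sequence $\langle\theta_n\mid n<\omega\rangle$ of big regular cardinals of $N$ such that:
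\begin{itemize}
\item[(a)] $(\theta_{n+1})^{++}\le\theta_n$ for all $n<\omega$;
\item[(b)] For every big set $a$, there is $n<\omega$ with $\theta_n\le\|a\|$.
\end{itemize}
In addition, there is no least nonstandard ordinal.
\end{lemma}
\begin{proof}
In $V$, fix an unbounded family $\{g_\gamma\mid\gamma<\mathfrak b_\kappa\}\s{}^\kappa\kappa$ with $g_\gamma(k)\ge k$ for all $\gamma$ and $k$.
Put $\iota_\gamma(i):=\min\{k\mid g_\gamma(k)\ge i\}$.
By regularity of $\kappa$, the function $\iota_\gamma$ converges to $\kappa$.
So $[\iota_\gamma]$ is nonstandard, and $\tau_\gamma:=j(\vec\lambda)([\iota_\gamma])$ is a big regular cardinal of $N$. We claim:
$$(\star)\quad\text{For every big set }a\text{, there is }\gamma\text{ with }(\tau_\gamma)^{++}\le\|a\|.$$

Let $f:\kappa\rightarrow\lambda$ represent $\|a\|$.
As $a$ is big, $f$ is unbounded in $\lambda$ on every member of $U$.
By genericity, it suffices to show, in $V$, that whenever $f$ is unbounded in $\lambda$ on $S\in\PP_\kappa$,
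there are $T\in[S]^\kappa$ and $\gamma$ with $(\lambda_{\iota_\gamma(i)})^{++}\le f(i)$ for all $i\in T$.

Since $\cf(\lambda)=\kappa$, the function $f$ is unbounded on every final segment of $S$. So we may define
$$g(k):=\min\{i\in S\bks k\mid f(i)\ge(\lambda_k)^{++}\}.$$
Pick $\gamma$ for which $K:=\{k<\kappa\mid g(k)\le g_\gamma(k)\}$ is unbounded, and let $T:=g[K]$.
Then $T\in[S]^\kappa$. If $i=g(k)$ with $k\in K$, then $\iota_\gamma(i)\le k$,
and so $(\lambda_{\iota_\gamma(i)})^{++}\le f(i)$. This proves $(\star)$.

By Theorem \ref{BS}, the set of all the $\tau_\gamma$ is countable in $V[U]$. Enumerate it as $\{\tau'_n\mid n<\omega\}$.
Let $\theta_0:=\tau'_0$. Using $(\star)$, choose $\theta_{n+1}$ among the $\tau_\gamma$ so that
$(\theta_{n+1})^{++}\le\min\{\theta_n,\tau'_{n+1}\}$. Then (a) and (b) hold.

Finally, if $\beta$ is nonstandard, then $j(\vec\lambda)(\beta)$ is big.
By $(\star)$, it exceeds some $\tau_\gamma$, and hence $[\iota_\gamma]<\beta$.
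\end{proof}

Fix such a sequence $\langle\theta_n\mid n<\omega\rangle$.
In the next definition, the covering sets are internal, but the family which they form need not be.

\begin{defn} For big cardinals $\sigma<\theta$, let:
$$\cov_N(\theta,\sigma):=\min\Big\{|\mathcal Y|\ \Big|\ \mathcal Y\s N,\ \theta\s\bigcup\mathcal Y,\ \forall Y\in\mathcal Y\,(\|Y\|\le\sigma)\Big\}.$$
\end{defn}

\begin{lemma}\label{covfacts} Suppose $\sigma<\theta<\Theta$ are big cardinals. Then:
\begin{itemize}
\item[(a)] $\cov_N(\theta,\sigma)$ is an infinite cardinal of $V[U]$.
\item[(b)] Every internal $a$ with $\|a\|\le\theta$ is the union of at most $\cov_N(\theta,\sigma)$ internal sets $Y$ with $\|Y\|\le\sigma$.
\item[(c)] $\cov_N(\theta,\sigma)\le\cov_N(\Theta,\sigma)\le\cov_N(\Theta,\theta)\cdot\cov_N(\theta,\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The singletons form a cover, whereas a finite union of sets of internal size $\le\sigma$ has internal size $\le\sigma$.

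(b) Pull back a cover of $\theta$ along an internal injection from $a$ to $\theta$.

(c) A cover of $\Theta$ is a cover of $\theta$.
For the second inequality, apply (b) to each member of a cover of $\Theta$ by sets of internal size $\le\theta$.
\end{proof}

\begin{defn} A big cardinal $\Theta$ is \emph{stable} iff for every big cardinal $\theta<\Theta$,
there is a big cardinal $\sigma$ with $\sigma^{++}\le\theta$ and
$$\cov_N(\theta,\sigma)=\cov_N(\Theta,\sigma).$$
\end{defn}

In other words, no big part of $\Theta$ can be exhausted by fewer sets of size $\sigma$ than are needed to cover all of $\Theta$,
provided that $\sigma$ is suitably chosen.

\begin{theorem}\label{stable} For all but finitely many $k<\omega$, the cardinal $\theta_k$ is stable.
\end{theorem}
\begin{proof}
For $m<\omega$, put
$$\mu_m:=\sup\{\cov_N(\theta_m,\theta_n)^+\mid m<n<\omega\},$$
where the successors are those of $V[U]$.
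By Lemma \ref{covfacts}(c), the sequence $\langle\mu_m\mid m<\omega\rangle$ is non-increasing.
So it is constant from some $k_0$ on.

Let $k\ge k_0$, and let $\theta<\theta_k$ be a big cardinal.
Choose $m$ with $\theta_m\le\theta$. Then $m>k$ and $\cov_N(\theta_k,\theta_m)<\mu_k=\mu_m$.
Hence there is $n>m$ with $\cov_N(\theta_k,\theta_m)\le\cov_N(\theta_m,\theta_n)$.
By Lemma \ref{covfacts},
\begin{align*}
\cov_N(\theta_k,\theta_n)&\le\cov_N(\theta_k,\theta_m)\cdot\cov_N(\theta_m,\theta_n)\\
&=\cov_N(\theta_m,\theta_n)\le\cov_N(\theta,\theta_n)\le\cov_N(\theta_k,\theta_n).
\end{align*}
As $(\theta_n)^{++}\le\theta$, the cardinal $\sigma:=\theta_n$ is as required.
\end{proof}

\begin{cor}\label{reduce} Assume $G$ is $V$-generic for $\PP_\lambda$, and $U$ is as in Lemma \ref{factor}.

For every big cardinal $\theta$, there is a stable $\Theta\le\theta$ such that $V[G]$ contains a $V[U]$-generic filter on $\LL(\Theta)$.
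\end{cor}
\begin{proof}
By Lemma \ref{coinitial} and Theorem \ref{stable}, the set of $a\in\LL(\Lambda)$ for which $\|a\|$ is stable and $\le\theta$ is dense.
So the filter given by Lemma \ref{factor} contains such an $a$, and its restriction to $\LL(a)$ is generic.
An internal bijection from $a$ to $\Theta:=\|a\|$ induces an isomorphism between $\LL(a)$ and $\LL(\Theta)$.
\end{proof}

\section{Refining sequences}
\begin{defn} Assume $\Theta$ is a big cardinal.

A sequence $\langle(\sigma_n,\mathcal D_n)\mid n<\omega\rangle\in V[U]$ is a \emph{refining sequence} for $\Theta$ iff:
\begin{itemize}
\item[(a)] Each $\sigma_n$ is a big cardinal;
\item[(b)] Each $\mathcal D_n$ is a family of pairwise disjoint internal closed subsets of $\Theta$, all of order type $\sigma_n$;
\item[(c)] For every $a\in\LL(\Theta)$, there are $n<\omega$ and $D\in\mathcal D_n$ with $D\s\acc(a)$.
\end{itemize}
\end{defn}

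The next lemma takes us back from $\acc(a)$ to $a$. It is proved in $V$, and holds in $N$ by elementarity.

\begin{lemma}\label{next} Suppose $a$ is a set of ordinals, and $D\s\acc(a)$ is closed.
For $\beta\in D$, put $\beta^a:=\min(a\bks(\beta+1))$. Then:
\begin{itemize}
\item[(a)] $\beta<\beta^a<\delta$ whenever $\beta<\delta$ are in $D$.
\item[(b)] $\acc(\{\beta^a\mid\beta\in D'\})\s D$ for every $D'\s D$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) holds because $\sup(a\cap\delta)=\delta$.

(b) Let $b:=\{\beta^a\mid\beta\in D'\}$ and $\delta\in\acc(b)$.
By (a), there is an element of $D$ between any two elements of $b$, so $\sup(D\cap\delta)=\delta$.
Since $\delta<\sup(b)$, there is $\beta\in D'$ with $\beta^a>\delta$.
If $\beta<\delta$, then (a), applied to an element of $D$ between $\beta$ and $\delta$, would give $\beta^a<\delta$.
So $\beta\ge\delta$, and thus $\delta\in D\cup\acc(D)=D$.
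\end{proof}

\begin{obs}\label{collapse} Assume that in $V$, the poset $\PP_\lambda$ has an antichain of size $\chi$.

If $\Theta$ has a refining sequence, then $\LL(\Theta)$ forces, over $V[U]$, that $\chi$ is countable.
\end{obs}
\begin{proof}
Let $\{E_\gamma\mid\gamma<\chi\}\in V$ be a one-to-one enumeration of the antichain,
and let $\langle(\sigma_n,\mathcal D_n)\mid n<\omega\rangle$ be a refining sequence.
For $D\in\mathcal D_n$, let $\pi_D$ be the internal partial function from $\Theta$ to $\sigma_n$ given by
$$\pi_D(\alpha)=\xi\iff D(\xi)<\alpha<D(\xi+1).$$
Say that $b\in\LL(\Theta)$ \emph{codes $\gamma$ at $n$} iff there is $D\in\mathcal D_n$ such that
$\acc(b)\s D$, the function $\pi_D$ is defined and one-to-one on $b$, and $\pi_D[b]\s j(E_\gamma)$.

First, suppose that $b$ and $b'$ are compatible, and code $\gamma$ and $\gamma'$ at $n$, with witnesses $D$ and $D'$.
The set $c:=b\cap b'$ is big, so $\emptyset\ne\acc(c)\s D\cap D'$. Hence $D=D'$.
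Now $\pi_D[c]$ is a big subset of $j(E_\gamma\cap E_{\gamma'})$.
Therefore $E_\gamma\cap E_{\gamma'}$ has size $\lambda$ in $V$, and $\gamma=\gamma'$.

Next, let $a\in\LL(\Theta)$ and $\gamma<\chi$.
Pick $n<\omega$ and $D\in\mathcal D_n$ with $D\s\acc(a)$.
For each $\nu<\lambda$, there is $\nu'<\lambda$ such that $E_\gamma\cap\nu'$ has size $>\nu$ in $V$, and we have $j(\nu')<\sigma_n$.
So $E:=j(E_\gamma)\cap\sigma_n$ is big. Put
$$b:=\{D(\xi)^a\mid\xi\in E\}.$$
By Lemma \ref{next}, $\pi_D$ maps $b$ bijectively onto $E$, and $\acc(b)\s D$.
Thus $b$ is a big subset of $a$ that codes $\gamma$ at $n$.

Given a generic filter, define $F(n):=\gamma$ iff some member of the filter codes $\gamma$ at $n$.
By the first paragraph, $F$ is a partial function on $\omega$. By the second, its range is $\chi$.
\end{proof}

It remains to construct a refining sequence.
We need Shelah's club guessing theorem \cite[Ch.~III]{Shg}:
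for every infinite regular $\mu$, there is a sequence $\langle C_\delta\mid\delta<\mu^{++},\cf(\delta)=\mu\rangle$
such that each $C_\delta$ is a club in $\delta$ of order type $\mu$, and every club in $\mu^{++}$ includes some $C_\delta$.
We use it as Kojman and Shelah did. Again, the following is proved in $V$ and applied in $N$.

\begin{lemma}[cf.\ Kojman-Shelah \cite{KS}]\label{guess} Assume $\mu$ is an infinite regular cardinal, and $\nu\ge\mu^{++}$ is a cardinal.

There is a family $\mathcal C$ of at most $\nu$ closed subsets of $\nu$, each of order type $\mu$,
such that for every $a\s\nu$ of size $\ge\mu^{++}$, some $C\in\mathcal C$ satisfies $C\s\acc(a)$.
\end{lemma}
\begin{proof}
For each $\eta\le\nu$ of cofinality $\mu^{++}$, fix an increasing, continuous and cofinal $e_\eta:\mu^{++}\rightarrow\eta$.
Let $\mathcal C$ consist of all the images $e_\eta[C_\delta]$.

Given $a$, let $\eta$ be the supremum of its first $\mu^{++}$ elements.
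Then $\acc(a)\cap\eta$ is a club in $\eta$.
Its preimage under $e_\eta$ is a club in $\mu^{++}$, and hence includes some $C_\delta$.
\end{proof}

We shall find pairwise disjoint subsets of the members of such a family.
There may be too many members to treat one at a time, so we treat a whole covering set at each step.
Stability guarantees that there is room for all the steps.

\begin{theorem}\label{refine} Every stable cardinal has a refining sequence.
\end{theorem}
\begin{proof}
Let $\Theta$ be stable. By Lemma \ref{coinitial}, it suffices to prove the following for each big regular cardinal $\theta$ with $\theta^{++}\le\Theta$,
and then to apply it to a final segment of $\langle\theta_n\mid n<\omega\rangle$:
\begin{itemize}
\item[$(\dagger)$] There are a big cardinal $\sigma$ and a family $\mathcal D$ of pairwise disjoint internal closed subsets of $\Theta$ of order type $\sigma$,
such that for every internal $a\s\Theta$ with $\|a\|\ge\theta^{++}$, some $D\in\mathcal D$ satisfies $D\s\acc(a)$.
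\end{itemize}

Let $\mathcal C\in N$ be given by Lemma \ref{guess}, applied in $N$ to $\theta$ and $\Theta$.
By stability, choose a big $\sigma$ with $\sigma^{++}\le\theta$ and
$$\mu:=\cov_N(\theta,\sigma)=\cov_N(\Theta,\sigma).$$
Since $\|\mathcal C\|\le\Theta$, Lemma \ref{covfacts}(b) allows us to write $\mathcal C=\bigcup_{\zeta<\mu}Y_\zeta$,
where each $Y_\zeta$ is internal and $\|Y_\zeta\|\le\sigma$.
In $N$, partition $\theta$ into the intervals
$$I_p:=[\sigma^+\cdot p,\ \sigma^+\cdot(p+1))\qquad(p<\theta).$$

By recursion on $\zeta<\mu$, carried out in $V[U]$, we choose internal functions $d_\zeta$ with domain $Y_\zeta$ so that:
\begin{itemize}
\item[(i)] $d_\zeta(C)$ is a closed subset of $C$ of order type $\sigma$, for all $C\in Y_\zeta$;
\item[(ii)] $d_\zeta(C)\cap d_\zeta(C')=\emptyset$ for distinct $C,C'\in Y_\zeta$;
\item[(iii)] $B_\zeta:=\bigcup\{d_\zeta(C)\mid C\in Y_\zeta\}$ is disjoint from $B_\eta$ for all $\eta<\zeta$.
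\end{itemize}
Notice that $B_\zeta$ is then internal, and $\|B_\zeta\|\le\sigma$.

Suppose we have reached $\zeta$. For $\eta<\zeta$, consider the internal set
$$Z_\eta:=\{p<\theta\mid\exists C\in Y_\zeta\ (C[I_p]\cap B_\eta\ne\emptyset)\}.$$
For each pair $(C,\beta)\in Y_\zeta\times B_\eta$, there is at most one $p$ with $\beta\in C[I_p]$. So $\|Z_\eta\|\le\sigma$.
As $|\zeta|<\mu=\cov_N(\theta,\sigma)$, we may pick $p<\theta$ outside $\bigcup_{\eta<\zeta}Z_\eta$.

Now work in $N$. Enumerate $Y_\zeta$ in order type $\le\sigma$, and define $d_\zeta$ by recursion along this enumeration.
When we arrive at $C$, the union of the earlier values has size $\le\sigma$.
The set $C[I_p]$ has order type $\sigma^+$, so it has a nonempty final segment which is disjoint from that union.
Let $d_\zeta(C)$ consist of the first $\sigma$ elements of this final segment.

Being an interval of a closed set, $d_\zeta(C)$ is closed. Thus (i) and (ii) hold, and (iii) follows from the choice of $p$.
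This completes the recursion.

Let $\mathcal D:=\{d_\zeta(C)\mid\zeta<\mu,\ C\in Y_\zeta\}$.
Its members are pairwise disjoint, and each $C\in\mathcal C$ includes one of them.
By the choice of $\mathcal C$, we obtain $(\dagger)$.
\end{proof}

\begin{cor}[Theorem \ref{main}]\label{maincor}
If $\PP_\lambda$ has an antichain of size $\chi$, then $\PP_\lambda$ collapses $\chi$ to $\aleph_0$.
\end{cor}
\begin{proof} Combine Corollary \ref{reduce}, Theorem \ref{refine} and Observation \ref{collapse}.
\end{proof}

Recall McAloon's theorem (see \cite[Lemma 26.7]{Jech}):
an atomless poset that has a dense subset of size $\le\chi$, and forces the infinite cardinal $\chi$ to be countable,
has the same completion as $\Col(\omega,\chi)$.
For $\chi=\aleph_0$, this is the uniqueness of Cohen forcing.

\begin{cor} The following hold in $V$:
\begin{itemize}
\item[(a)] The least cardinal which is not the size of an antichain of $\PP_\lambda$ is forced by $\PP_\lambda$ to become $\aleph_1$.
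\item[(b)] Let $\chi$ be the least size of a dense subset of $\BB_\lambda$.
Then $\BB_\lambda$ is isomorphic to the completion of $\Col(\omega,\chi)$ iff $\PP_\lambda$ has an antichain of size $\chi$.
\item[(c)] $\BB_\lambda$ is isomorphic to the completion of $\Col(\omega,2^\lambda)$ iff there are $2^\lambda$ almost disjoint sets in $[\lambda]^\lambda$.
\end{itemize}
\end{cor}
\begin{proof}
(a) By the Erd\H{o}s-Tarski theorem, that cardinal is regular and uncountable, so it is preserved by the chain condition.
All smaller cardinals become countable by Corollary \ref{maincor}.

(b),(c) $\Col(\omega,\chi)$ has an antichain of size $\chi$, and any antichain of $\BB_\lambda$ yields one of the same size in $\PP_\lambda$.
The converse implications follow from Corollary \ref{maincor} and McAloon's theorem.
\end{proof}

\section{Embedding a collapse algebra}
We return to $V[U]$. Let $\rho:=\min\{|a|\mid a\text{ is big}\}$, which is an infinite cardinal of $V[U]$.

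\begin{lemma}\label{size} Assume that in $V$, there are $\chi$ many eventually different functions from $\kappa$ to $\lambda$.

Then $|\chi|\le\rho$ in $V[U]$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be such a family, and let $\theta$ be a big cardinal with $|\theta|=\rho$.
For $f\in\mathcal F$, the internal set $s_f:=\{\beta<j(\kappa)\mid j(f)(\beta)<\theta\}$ contains $j(k)$ for every $k<\kappa$.
If it had no nonstandard member, then its supremum would be the least nonstandard ordinal, contradicting Lemma \ref{coinitial}.
So pick a nonstandard $\beta_f\in s_f$.

For distinct $f,g\in\mathcal F$, the functions $j(f)$ and $j(g)$ differ at every nonstandard ordinal.
Hence $f\mapsto(\beta_f,j(f)(\beta_f))$ is an injection of $\mathcal F$ into $j(\kappa)\times\theta$.
The latter set is internally equinumerous with $\theta$.
\end{proof}

\begin{theorem}\label{closed} Assume $\Theta$ is stable and $|\Theta|=\rho$.

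Then $\LL(\Theta)$ adds a $V[U]$-generic filter on $\Col(\omega,\rho)$.
\end{theorem}
\begin{proof}
Let $\KK$ be the poset of all closed members of $\LL(\Theta)$.
If $a\in\LL(\Theta)$, then $\acc(a)$ is closed and $\|\acc(a)\|=\|a\|$.
So $a\mapsto\acc(a)$ is an order-preserving map into $\KK$.
If $D\in\KK$ and $D\s\acc(a)$, then by Lemma \ref{next}, $b:=\{\beta^a\mid\beta\in D\}$ is a big subset of $a$ with $\acc(b)\s D$.
It follows that the image of a generic filter on $\LL(\Theta)$ generates a generic filter on $\KK$.

By Theorem \ref{refine}, fix a refining sequence $\langle(\sigma_n,\mathcal D_n)\mid n<\omega\rangle$ for $\Theta$.
Since $\acc(K)\s K$ for all $K\in\KK$, the set $\bigcup_{n<\omega}\mathcal D_n$ is dense in $\KK$.
It has size $\le\rho$, because each $\mathcal D_n$ consists of pairwise disjoint nonempty subsets of $\Theta$.

For each $n$, pick a big cardinal $\tau_n<\sigma_n$.
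By minimality of $\rho$, there is a bijection $h_n:\sigma_n\rightarrow\rho$ in $V[U]$.
For $D\in\mathcal D_n$ and $p<\sigma_n$, let
$$D_p:=\{D(\xi)\mid\tau_n\cdot p\le\xi<\tau_n\cdot(p+1)\}.$$
For fixed $n$, these are pairwise disjoint members of $\KK$. In particular, $\KK$ is atomless.

Given a generic filter on $\KK$, put $F(n):=h_n(p)$ iff the filter contains $D_p$ for some $D\in\mathcal D_n$.
This is a partial function on $\omega$.
Each condition includes some $D\in\bigcup_{n<\omega}\mathcal D_n$, and hence all of the sets $D_p$, so the range of $F$ is $\rho$.
By McAloon's theorem, $\KK$ and $\Col(\omega,\rho)$ have the same completion.
\end{proof}

\begin{cor}[Theorem \ref{embed}] Assume that in $V$, there are $\chi\ge\aleph_0$ many eventually different functions from $\kappa$ to $\lambda$.

Then the completion of $\Col(\omega,\chi)$ is isomorphic to a complete subalgebra of $\BB_\lambda$.
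In particular, this holds for $\chi=\lambda^+$.
\end{cor}
\begin{proof}
Let $G$ be $V$-generic for $\PP_\lambda$.
Apply Corollary \ref{reduce} to a big cardinal $\theta$ with $|\theta|=\rho$. The resulting $\Theta$ satisfies $|\Theta|=\rho$.
By Theorem \ref{closed} and Lemma \ref{size}, $V[G]$ contains a filter on $\Col(\omega,\chi)$ which is generic over $V[U]$, and hence over $V$.

In $V$, let $\mathbb C$ be the completion of $\Col(\omega,\chi)$, and fix a $\BB_\lambda$-name $\dot H$ for a $V$-generic ultrafilter on $\mathbb C$.
Sending $c$ to the truth value of $\check c\in\dot H$ is a complete homomorphism from $\mathbb C$ to $\BB_\lambda$.
Its kernel is principal, so its range is a complete subalgebra isomorphic to $\mathbb C\restriction c$ for some nonzero $c$.
By homogeneity, $\mathbb C\restriction c\cong\mathbb C$.

For the last assertion, we construct $\lambda^+$ eventually different functions by recursion.
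At each stage, write the family obtained so far as an increasing union $\bigcup_{i<\kappa}\mathcal F_i$ with $|\mathcal F_i|\le\lambda_i$.
Then choose the next function $f$ so that $f(i)\in(\lambda_i)^+\bks\{g(i)\mid g\in\mathcal F_i\}$ for all $i<\kappa$.
\end{proof}

\section{Acknowledgements}
Besides \cite{Rinot}, this paper is indebted to three sources.
The passage from $a$ to $\acc(a)$, the use of club guessing, and the use of the generic ultrafilter on $\cf(\lambda)$ come from Kojman and Shelah \cite{KS}.
Pulling back an almost disjoint family along a generically chosen partition is an idea of Shelah \cite{Sh861}.
The recursion in Theorem \ref{refine} is modelled on the classical disjoint refinement arguments surveyed in \cite{BS89}.

\end{document}
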